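\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\To}{\Rightarrow}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Critical Fluctuations of the Spherical Sherrington-Kirkpatrick Model in an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
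We give a short proof of Kivimae's limit theorems for the ground-state energy, and the critical values near it, of the spherical Sherrington-Kirkpatrick model in a critical external field. The proof covers every $\beta>0$, with or without a critical ferromagnetic interaction. The resolvent entry which governs the problem is the inverse function of the eigenvalues of a spiked matrix, so its limit can be read off from eigenvalue convergence by monotonicity. We also show directly that the limiting critical points are almost surely non-degenerate.
\end{abstract}

\section{Introduction}

Let $A_N$ be an $N$-by-$N$ GOE matrix with off-diagonal variance one, and let $S^{N-1}=\{\sigma\in\R^N:\ip{\sigma,\sigma}=N\}$. The spherical Sherrington-Kirkpatrick model in the external field $h$, which goes back to \cite{KTJ}, has Hamiltonian
\begin{equation}\label{ssk}
H_{N,h}(\sigma)=\frac{1}{2\sqrt N}\ip{\sigma,A_N\sigma}+h\sum_{i=1}^N\sigma_i,\qquad \sigma\in S^{N-1}.
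\end{equation}
Its maximum has Tracy-Widom fluctuations for $h=0$ \cite{TW} and Gaussian fluctuations for fixed $h\ne0$ \cite{CS}. A crossover at $h\sim N^{-1/6}$ was predicted in \cite{FD,BL} and established by Kivimae \cite{Kiv}, who also described the critical values near the maximum and allowed a Curie-Weiss term. The crossover at positive temperature is studied in \cite{LS,BCLW}. Our purpose is to give a simpler proof of the two main theorems of \cite{Kiv}.

We work, as that paper does, with the $\beta$-Hermite matrix $A_N^\beta$ of \cite{DE}, for fixed $\beta>0$. This is the symmetric tridiagonal matrix with independent entries
\[
(A^\beta_N)_{ii}=\sqrt{2/\beta}\,g_i,\qquad (A^\beta_N)_{i,i+1}=\chi_{\beta(N-i)}/\sqrt\beta,
\]
where the $g_i$ are standard Gaussians and $\chi_s$ is a chi variable of parameter $s$. For $\mu,h\in\R$ set
\[
H^\beta_{N,\mu,h}(\sigma)=\frac{1}{2\sqrt N}\ip{\sigma,A_N^\beta\sigma}+\frac\mu2\sigma_1^2+h\sqrt N\sigma_1,\qquad E^\beta_{N,\mu,h}=\frac1N\max_{S^{N-1}}H^\beta_{N,\mu,h}.
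\]
Let $\Crit^k_{N,\mu,h}$ be the set of values of $H^\beta_{N,\mu,h}/N$ at those critical points where the Hessian on the sphere has at most $k$ positive eigenvalues. A rotation of the field onto $e_1$, followed by tridiagonalization, turns (\ref{ssk}) into $H^1_{N,0,h}$ in law.

The limits are built from the stochastic Airy operator \cite{RRV}
\[
\A=-\frac{d^2}{dx^2}+x+\frac{2}{\sqrt\beta}W_x'
\]
on $[0,\infty)$, where $W$ is a standard Brownian motion. For $w\in\R\cup\{\infty\}$, let $\lam^w_1<\lam^w_2<\cdots$ be its eigenvalues under the boundary condition $f'(0)=wf(0)$, which means $f(0)=0$ if $w=\infty$. For every other real $\lam$ there is a unique square-integrable solution $\varphi^w_\lam$ of $\A\varphi=\lam\varphi$ with
\[
\varphi^\infty_\lam(0)=1,\qquad\qquad w\varphi^w_\lam(0)-(\varphi^w_\lam)'(0)=1\quad(w\in\R);
\]
see Section \ref{prelim}. The Weyl functions are
\[
M_\infty(\lam)=(\varphi^\infty_\lam)'(0),\qquad\qquad M_w(\lam)=\varphi^w_\lam(0)\quad(w\in\R).
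\]
For $h\neq0$, let $V^{h,k}_{\beta,w}$ consist of those $\lam$ with $\|\varphi^w_\lam\|^2=h^{-2}$ for which either $\lam<\lam^w_{k+1}$, or $\lam^w_{k+1}<\lam<\lam^w_{k+2}$ and $M_w''(\lam)<0$. Put
\[
\Lam^{h,k}_{\beta,w}=\Big\{\tfrac12\big(\lam-h^2M_w(\lam)\big):\lam\in V^{h,k}_{\beta,w}\Big\},\qquad \Lam^{0,k}_{\beta,w}=\Big\{\tfrac12\lam^w_1,\dots,\tfrac12\lam^w_{k+1}\Big\},
\]
and, for all $h$,
\[
-\TW^h_{\beta,w}=\sup_{\lam<\lam^w_1}\tfrac12\big(\lam-h^2M_w(\lam)\big).
\]
These sets are finite and nonempty. Convergence of sets always refers to the Hausdorff metric. The first theorem concerns the model without a Curie-Weiss term.

\begin{theorem}\label{th1}
Suppose that $N^{1/6}h_N\to h\in\R$. Then for every $\beta>0$ and $k\ge0$,
\begin{align*}
N^{2/3}\big(1+\tfrac12h_N^2-\Crit^k_{N,0,h_N}\big)&\To\Lam^{h,k}_{\beta,\infty},\\
N^{2/3}\big(1+\tfrac12h_N^2-E^\beta_{N,0,h_N}\big)&\To-\TW^h_{\beta,\infty}.
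\end{align*}
\end{theorem}

The second concerns the regime in which both $\mu$ and $h$ are critical.

\begin{theorem}\label{th2}
Suppose that $N^{1/2}h_N\to h\in\R$ and $N^{1/3}(1-\mu_N)\to w\in\R$. Then for every $\beta>0$ and $k\ge0$,
\begin{align*}
N^{2/3}\big(1-\Crit^k_{N,\mu_N,h_N}\big)&\To\Lam^{h,k}_{\beta,w},\\
N^{2/3}\big(1-E^\beta_{N,\mu_N,h_N}\big)&\To-\TW^h_{\beta,w}.
\end{align*}
\end{theorem}

\begin{remark}
We have corrected some misprints in the statements of \cite{Kiv}. The second theorem is printed there with centering $2$ and with $N^{1/2}(1-\mu_N)$, whereas the rescaling (\ref{rescale}) below and the spike parameter used in that paper require $1$ and $N^{1/3}(1-\mu_N)$. For finite $w$, the sign of $\varphi^w_\lam$ is the one that makes the identity $\partial_\lam\varphi_\lam^w(0)=\|\varphi^w_\lam\|^2$ used there true. Our $\Crit^k$ is the set $\Crit_{N-k,N}$ of that paper, divided by $N$. Finally, $\TW^0_{\beta,\infty}$ is one half of the usual Tracy-Widom variable.
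\end{remark}

\begin{remark}
For $\beta=2,4$ the theorems also describe the ground states of the complex and quaternionic models. Tridiagonalization reduces these to the matrix $A_N^\beta$, whose off-diagonal entries are positive. Taking $h\geq0$, the energy therefore does not decrease when each $\sigma_i$ is replaced by $|\sigma_i|$.
\end{remark}

We now describe the method. Lagrange duality expresses the critical values through the $(1,1)$ entry of a resolvent, and the main task is to show that this entry, suitably centered and scaled, tends to $M_\infty$. In \cite{Kiv} this is done by proving that the first column of the resolvent and its discrete derivative converge locally uniformly. That requires convergence of eigenvectors, a calculus of discrete quasi-derivatives, and a Sturm-Liouville realization of $\A$. A second route expands the entry over the spectrum and controls the resulting divergent series by rigidity or local laws. It is taken in \cite{LS,BGS}, and for general $\beta$ in \cite{LSt}; see also \cite{BWZ}, which uses \cite{BV} as an input. The limit is called the Airy-Green function in \cite{BGS}, where it is used to locate spiked eigenvalues.

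We use this last relation in the opposite direction. The centered entry equals $r$ exactly at the eigenvalues of a spiked matrix, and $M_\infty$ equals $r$ exactly at the points $\lam^r_j$. Bloemendal and Vir\'ag \cite{BV} proved that the former converge to the latter. Increasing functions whose level sets converge must themselves converge, so no further estimate on the matrix is needed. We take from \cite{BV} only this convergence of eigenvalues and the bound which defines $\A$. Both are also inputs to \cite{Kiv}, and no result of \cite{Kiv} is used.

To pass to the limit in the critical points, one must also know that the limiting equation $h^2M_w'=1$ has no double root. In \cite{Kiv} this is inferred from the same property at finite $N$. Since that property need not survive a limit, we prove it directly by a Cameron-Martin shift. The reduction by duality follows \cite{Kiv} and is essentially due to \cite{FG}. The rank-one identities are classical \cite{Si}, and the shift argument is an instance of the stratification method \cite{DLS}.

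Section \ref{duality} contains the duality and a deterministic stability lemma. In Section \ref{results} we state three propositions, deduce the theorems, and prove the convergence of the resolvent entry. The two propositions that concern only $\A$ are proved in Section \ref{prelim}.

\subsection{Notation}
We write $\R^*=\R\cup\{\infty\}$ and $m=N^{1/3}$. The Euclidean scalar product is $\ip{\cdot,\cdot}$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2=L^2(\R_+)$. The symbol $\To$ denotes convergence in law.

\section{Lagrange Duality and Secular Functions}\label{duality}

The following class contains both the resolvent entries and their limits.

\begin{defin}
Let $p_1<p_2<\cdots$ be a finite sequence or a sequence tending to infinity. A meromorphic function $F$, real on $\R$, is \emph{secular} with poles $(p_j)$ if there are $\gamma_j>0$ with $\sum_j\gamma_j/(1+p_j^2)<\infty$ such that
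\begin{equation}\label{secular}
\frac{F(\lam)-F(\zeta)}{\lam-\zeta}=\sum_j\frac{\gamma_j}{(p_j-\lam)(p_j-\zeta)}.
\end{equation}
Its \emph{gaps} are $I_0=(-\infty,p_1)$ and $I_j=(p_j,p_{j+1})$, with $p_{n+1}=\infty$ if there are exactly $n$ poles.
\end{defin}

We have $F'(\lam)=\sum_j\gamma_j(p_j-\lam)^{-2}$. Thus $F'>0$ and $F'''>0$ on every gap, $F'$ tends to $+\infty$ at every pole, and $F'$ increases from $0$ to $\infty$ on $I_0$.

For $h\ne0$, a \emph{root} of $(F,h)$ is a real solution of $h^2F'(\lam)=1$. It is \emph{double} if $F''(\lam)=0$. A root in $I_j$ is assigned the \emph{index} $j$ if $F''(\lam)>0$, and $j-1$ otherwise. With $J(\lam)=\frac12(\lam-h^2F(\lam))$, define
\[
\Lam^k(F,h)=\{J(\lam):\lam\text{ is a root of index at most }k\},\qquad \E(F,h)=\sup_{I_0}J.
\]
As $J$ is concave on $I_0$, the supremum is attained at the unique root in $I_0$. For $h=0$ we set $\Lam^k(F,0)=\{p_1/2,\dots,p_{k+1}/2\}$ and $\E(F,0)=p_1/2$. For $a>0$ and $b\in\R$, the definitions give
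\begin{equation}\label{scaling}
\Lam^k(a^2F+b,h)=\Lam^k(F,ah)-\tfrac12bh^2,
\end{equation}
and the same holds for $\E$.

\begin{lem}\label{dual}
Let $T$ be a real symmetric tridiagonal $N$-by-$N$ matrix with nonzero off-diagonal entries. Then $G(\lam)=\ip{e_1,(T-\lam)^{-1}e_1}$ is secular, and its poles are the eigenvalues of $T$. For $c\in\R$, let $L(u)=\frac12\ip{u,Tu}-cu_1$ on the unit sphere. Then $\min L=\E(G,c)$. For $k<N$, the values of $L$ at critical points whose Hessian has at most $k$ negative eigenvalues form the set $\Lam^k(G,c)$.
\end{lem}

\begin{proof}
An eigenvector of $T$ is determined by its first coordinate. Hence the eigenvalues are simple and no eigenvector is orthogonal to $e_1$. The spectral theorem now gives the claim on $G$, and also the case $c=0$.

Let $c\ne0$. A unit vector $u$ is critical if and only if $(T-\lam)u=ce_1$ for some real $\lam$. Pairing with an eigenvector shows that $\lam$ is not an eigenvalue. Thus $u=cS^{-1}e_1$ with $S=T-\lam$, and the condition $\ip{u,u}=1$ says that $\lam$ is a root of $(G,c)$. Completing the square, we find for every unit vector $v$ that
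\[
L(v)=\tfrac12\big(\lam-c^2G(\lam)\big)+\tfrac12\ip{v-u,S(v-u)}.
\]
This identifies the critical value. It also shows that the root in $I_0$ gives the minimum, and that the Hessian at $u$ is the form of $S$ restricted to $u^\perp$.

If $\lam\in I_j$, then $S$ has $j$ negative eigenvalues, so the restriction has $j$ or $j-1$. The space $u^\perp$ is the $S$-orthogonal complement of $z=S^{-1}u$, and $\ip{z,Sz}=c^2G''(\lam)/2$. If this number is positive, then $\R^N=u^\perp\oplus\R z$ and the restriction has $j$ negative eigenvalues. Conversely, suppose that $S$ is negative definite on a $j$-dimensional subspace of $u^\perp$. Then $S$ is positive definite on the $S$-orthogonal complement of that subspace, which contains $z$, so $G''(\lam)>0$.
\end{proof}

\begin{lem}\label{stable}
Let $F_N$ and $F$ be secular, with $F$ having infinitely many poles. Suppose that their poles satisfy $p^N_j\to p_j$ for each $j$, and that $F_N\to F$ pointwise on a dense subset of $\R$. Let $h_N\to h$, and if $h\neq0$ assume that $(F,h)$ has no double root. Then
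\[
\Lam^k(F_N,h_N)\to\Lam^k(F,h),\qquad \E(F_N,h_N)\to\E(F,h).
\]
\end{lem}

\begin{proof}
We first show that $F_N\to F$, together with all derivatives, locally uniformly on each gap of $F$. Given $x$ in a gap, choose points of convergence $a<x<b$ in that gap, and let $\epsilon=\min(x-a,b-x)$. For large $N$ the function $F_N$ has no pole in $[a,b]$. Monotonicity bounds $F_N(x)$, and convexity of $F_N'$ gives $2\epsilon F_N'(x)\le F_N(b)-F_N(a)$. For complex $z$ with $|z-x|\le\epsilon/2$, the series for $F_N'$ gives $|F_N'(z)|\le4F_N'(x)$. So the $F_N$ are uniformly bounded on this disc, and Vitali's theorem applies.

Only the gaps $I_0,\dots,I_{k+1}$ can contain roots of index at most $k$, so we may treat one gap at a time. Put $\psi=h^2F'-1$ and $\psi_N=h_N^2F_N'-1$.

Suppose that $h\neq0$. For $j\ge1$, choose $[a,b]\subset I_j$ with $\psi(a),\psi(b)>0$ and $\psi'(a)<0<\psi'(b)$. For $j=0$, choose it with $\psi(a)<0<\psi(b)$. The same inequalities hold for $\psi_N$ when $N$ is large. By convexity, or by monotonicity if $j=0$, all zeros of $\psi$ and $\psi_N$ in their $j$-th gaps then lie in $[a,b]$. On this interval $\psi_N\to\psi$ in $C^1$, and the zeros of $\psi$ are simple. Hence the zeros of $\psi_N$ are eventually in bijection with those of $\psi$, converge to them, and have the same indices. Their values converge because $F_N\to F$ uniformly on $[a,b]$.

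Suppose that $h=0$. The terms with $h_N=0$ converge by hypothesis, so assume that $h_N\ne0$. Now $\psi_N\to-1$ uniformly on any $[a,b]\subset I_j$. For large $N$, by convexity, the $j$-th gap of $F_N$ contains exactly one root to the right of $b$, which has index $j$. If $j\ge1$ it also contains exactly one to the left of $a$, which has index $j-1$, and there are no others. Since $[a,b]$ is arbitrary, for each $i\le k$ there are eventually two roots of index $i$, and both tend to $p_{i+1}$. Let $x_N$ be either of them and fix $\zeta\in I_0$. By (\ref{secular}) and the Cauchy-Schwarz inequality,
\[
h_N^2|F_N(x_N)-F_N(\zeta)|\le h_N^2|x_N-\zeta|\sqrt{F_N'(x_N)F_N'(\zeta)}=|h_N|\,|x_N-\zeta|\sqrt{F_N'(\zeta)}\to0.
\]
So the value at $x_N$ tends to $p_{i+1}/2$.

In both cases, the claim on $\E$ is the convergence of the value at the root in the leftmost gap.
\end{proof}

\section{Results on Spiked Tridiagonal Matrices}\label{results}

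\subsection{Review of the Spiked Ensemble}

Define
\[
B_N(\mu)=N^{2/3}\Big(2-\frac{1}{\sqrt N}A_N^\beta-\mu e_1e_1^T\Big),\qquad G_{N,\mu}(\lam)=\ip{e_1,(B_N(\mu)-\lam)^{-1}e_1},
\]
and let $\lam^N_1(\mu)<\lam^N_2(\mu)<\cdots$ be the eigenvalues of $B_N(\mu)$. The following is \cite[Theorem 1.5]{BV}, including its assertion that the convergence is joint over different spikes.

\begin{theorem}[Bloemendal-Vir\'ag]\label{BVthm}
For $1\le i\le n$, let $\mu_N^{(i)}$ be real sequences with $N^{1/3}(1-\mu^{(i)}_N)\to w_i\in\R^*$. Then for every $K$,
\[
\big(\lam^N_j(\mu_N^{(i)})\big)_{i\le n,\,j\le K}\To\big(\lam^{w_i}_j\big)_{i\le n,\,j\le K}.
\]
All entries on the left are built from the same matrix $A_N^\beta$, and all entries on the right from the same Brownian motion $W$.
\end{theorem}

\subsection{The Weyl Function as a Limit}

We need two facts about the limiting operator. Both are proved in Section \ref{prelim}.

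\begin{prop}\label{weyl}
Almost surely, for all $w\in\R^*$, the function $M_w$ is secular with poles $(\lam^w_j)_{j\geq1}$, and $M_w'(\lam)=\|\varphi^w_\lam\|^2$. For $w\in\R$, a real $\lam\notin\{\lam_j^\infty\}$ belongs to $\{\lam^w_j\}$ if and only if $M_\infty(\lam)=w$. Otherwise $M_w(\lam)=1/(w-M_\infty(\lam))$.
\end{prop}

\begin{prop}\label{simple}
Fix $w\in\R^*$ and $h\ne0$. Almost surely, $(M_w,h)$ has no double root.
\end{prop}

Together these show that, almost surely,
\begin{equation}\label{identify}
\Lam^k(M_w,h)=\Lam^{h,k}_{\beta,w},\qquad\E(M_w,h)=-\TW^h_{\beta,w}.
\end{equation}

Now fix $w\in\R$ and a sequence $\mu_N$ with $m(1-\mu_N)\to w$; for Theorem \ref{th1} any choice will do. The discrete counterparts of the Weyl functions are
\[
M^N_\infty=m^3G_{N,0}-m,\qquad M^N_w=mG_{N,\mu_N}.
\]
They are secular by Lemma \ref{dual}.

\begin{prop}\label{conv}
The matrices $A_N^\beta$ and the path $W$ can be coupled so that the following holds almost surely. For each $j$, the $j$-th poles of $M^N_\infty$ and $M^N_w$ tend to $\lam_j^\infty$ and $\lam_j^w$ respectively. Moreover, $M^N_\infty(\lam)\to M_\infty(\lam)$ and $M^N_w(\lam)\to M_w(\lam)$ for every real $\lam\notin\{\lam^\infty_j\}\cup\{\lam_j^w\}$.
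\end{prop}

\subsection{Proof of Theorem \ref{th1} and Theorem \ref{th2}}

Write $\sigma=\sqrt Nu$, with $u$ a unit vector. Then
\begin{equation}\label{rescale}
N^{2/3}\Big(1-\frac1NH^\beta_{N,\mu,h}(\sigma)\Big)=\frac12\ip{u,B_N(\mu)u}-N^{2/3}hu_1.
\end{equation}
By Lemma \ref{dual}, we have $N^{2/3}(1-\Crit^k_{N,\mu,h})=\Lam^k(G_{N,\mu},N^{2/3}h)$ for $N>k$. Using (\ref{scaling}), this becomes
\begin{align*}
N^{2/3}\big(1+\tfrac12h_N^2-\Crit^k_{N,0,h_N}\big)&=\Lam^k(M^N_\infty,N^{1/6}h_N),\\
N^{2/3}\big(1-\Crit^k_{N,\mu_N,h_N}\big)&=\Lam^k(M^N_w,N^{1/2}h_N).
\end{align*}
The same identities hold with $E^\beta$ in place of $\Crit^k$ and $\E$ in place of $\Lam^k$. Under the coupling of Proposition \ref{conv}, and by Propositions \ref{weyl} and \ref{simple}, the hypotheses of Lemma \ref{stable} hold almost surely. The right-hand sides therefore converge almost surely, and (\ref{identify}) identifies the limits. \qed

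\medskip
Since $\min\Lam^k=\E$ at each $N$, the proof also shows that $\min\Lam^{h,k}_{\beta,w}=-\TW^h_{\beta,w}$.

\subsection{Proof of Proposition \ref{conv}}

Since $B_N(\mu)=B_N(0)-m^2\mu e_1e_1^T$, the rank-one formulas for the determinant and the inverse read
\[
\frac{\det(B_N(\mu)-\lam)}{\det(B_N(0)-\lam)}=1-m^2\mu G_{N,0}(\lam),\qquad G_{N,\mu}=\frac{G_{N,0}}{1-m^2\mu G_{N,0}}.
\]
For $r\in\R$ and $m>|r|$, put $\mu_N^r=m/(m+r)$, so that $m(1-\mu^r_N)\to r$. Substituting $m^2G_{N,0}=1+M_\infty^N/m$, we obtain
\begin{equation}\label{rankone}
\frac{\det(B_N(\mu^r_N)-\lam)}{\det(B_N(0)-\lam)}=\frac{r-M^N_\infty(\lam)}{m+r},\qquad M^N_w=\frac{1+M^N_\infty/m}{m(1-\mu_N)-\mu_NM^N_\infty}.
\end{equation}

Apply Theorem \ref{BVthm} to the countable family of sequences $0$, $\mu_N$, and $\mu^r_N$ with $r\in\mathbb Q$. Skorokhod's theorem lets us realize the arrays of eigenvalues so that they converge almost surely. We then sample $A_N^\beta$ and $W$ from their conditional laws given these arrays. In this coupling, almost surely,
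\[
\lam^N_j(0)\to\lam^\infty_j,\qquad\lam^N_j(\mu_N)\to\lam^w_j,\qquad\lam_j^N(\mu^r_N)\to\lam^r_j\qquad(j\ge1,\ r\in\mathbb Q).
\]
The first two limits are the claim on the poles.

Let $\lam$ lie in a gap of $M_\infty$, and let $\epsilon>0$. As $M_\infty$ is continuous and strictly increasing there, we can choose $a<\lam<b$ in this gap such that $r=M_\infty(a)$ and $s=M_\infty(b)$ are rational and $s-r<\epsilon$. By Proposition \ref{weyl}, $a\in\{\lam^r_j\}$ and $b\in\{\lam^s_j\}$. So there are eigenvalues $a_N$ of $B_N(\mu^r_N)$ and $b_N$ of $B_N(\mu_N^s)$ with $a_N\to a$ and $b_N\to b$. For large $N$, the interval $[a_N,b_N]$ contains $\lam$ and contains no pole of $M^N_\infty$. The first identity in (\ref{rankone}) and monotonicity give
\[
r=M^N_\infty(a_N)\le M^N_\infty(\lam)\le M^N_\infty(b_N)=s.
\]
Since $M_\infty(\lam)$ also lies in $[r,s]$, this proves that $M^N_\infty(\lam)\to M_\infty(\lam)$. If in addition $\lam\notin\{\lam^w_j\}$, the second identity in (\ref{rankone}) gives $M^N_w(\lam)\to1/(w-M_\infty(\lam))=M_w(\lam)$. \qed

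\begin{remark}
By the variational principle and Lemma \ref{green} below, $\lam_1^r<\lam_1^\infty$ for every real $r$. Thus $r\mapsto\lam^r_1$ is the inverse of $M_\infty$ on its leftmost gap, and the limit in Theorem \ref{th1} is a Legendre transform of the lowest spiked eigenvalue:
\[
-\TW^h_{\beta,\infty}=\tfrac12\sup_{r\in\R}\big(\lam^r_1-h^2r\big).
\]
\end{remark}

\section{Preliminaries on the Stochastic Airy Operator}\label{prelim}

\subsection{Definition of the Operator}

Let $y(x)=\frac12x^2+\frac{2}{\sqrt\beta}W_x$, and let $L^*$ be the Hilbert space with norm $\|f\|_*^2=\int_0^\infty (f')^2+(1+x)f^2$. Smooth functions with compact support in $[0,\infty)$ are dense in $L^*$. For such functions set
\begin{equation}\label{form}
\Q(f,g)=\int_0^\infty f'g'-y\,(fg)'.
\end{equation}
By \cite[Fact 2.1 and Lemma 2.3]{BV}, the inclusion $L^*\subset L^2$ is compact, and almost surely $\Q$ extends to a bounded symmetric form on $L^*$ satisfying
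\begin{equation}\label{coercive}
\Q(f,f)\ge c\|f\|_*^2-C\|f\|^2
\end{equation}
for some random $c,C>0$. Call a path $W$ with these properties \emph{admissible}, and fix such a path.

Since $f(0)^2\le2\|f\|\|f'\|$, the same bounds hold for the form $\Q(f,g)+wf(0)g(0)$ with $w\in\R$. Let $\A_w$ be the self-adjoint operator of this form, and let $\A_\infty$ be that of $\Q$ restricted to $\{f(0)=0\}$. These operators are bounded below and have compact resolvent. Their eigenvalues are the $\lam^w_j$ of Theorem \ref{BVthm}.

A function $u\in H^1_{\mathrm{loc}}[0,\infty)$ is a \emph{solution} at $\lam$ if $\Q(u,g)=\lam(u,g)$ for all smooth $g$ with compact support in $(0,\infty)$, where $\Q$ is given by (\ref{form}). Equivalently, $u$ and $p=u'-yu$ satisfy
\[
u'=p+yu,\qquad p'=-yp-(y^2+\lam)u.
\]
This is a linear system with continuous coefficients. So a solution is $C^1$, and it is determined by $(u(x),u'(x))$ at any one point $x$. In particular, a nonzero solution has isolated zeros.

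\subsection{Weyl Solutions}

\begin{lem}\label{green}
For each real $\lam$, the $L^2$ solutions at $\lam$ form a one-dimensional subspace of $L^*$. The eigenfunctions of $\A_w$ are the nonzero $L^2$ solutions with $u'(0)=wu(0)$, or with $u(0)=0$ if $w=\infty$. If $u$ and $v$ are $L^2$ solutions at $\lam$ and $\zeta$, then
\begin{equation}\label{wronskian}
(\lam-\zeta)(u,v)=u'(0)v(0)-u(0)v'(0).
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be an $L^2$ solution. Integrating by parts, and using $y(0)=0$, we get
\begin{equation}\label{parts}
\Q(u,g)-\lam(u,g)=-u'(0)g(0)
\end{equation}
for compactly supported $g\in H^1$. Take $g=\theta^2u$, where $\theta$ is a compactly supported cutoff equal to $1$ on $[0,n]$, with $|\theta|,|\theta'|\le1$. This gives
\[
\Q(\theta u,\theta u)=\lam\|\theta u\|^2+\|\theta'u\|^2-u'(0)u(0).
\]
By (\ref{coercive}), $\|\theta u\|_*$ is bounded uniformly in $n$. Hence $u\in L^*$, and (\ref{parts}) extends to all $g\in L^*$. The description of the eigenfunctions follows from (\ref{parts}), and the symmetry of $\Q$ yields (\ref{wronskian}).

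Taking $\zeta=\lam$ in (\ref{wronskian}) shows that any two $L^2$ solutions at $\lam$ are proportional. For existence, note that the form $\Q-\lam(\cdot,\cdot)$ is a compact perturbation of a coercive form on $L^*$. By the Fredholm alternative, either it has a nonzero null vector $u$, or some $u$ satisfies $\Q(u,g)-\lam(u,g)=g(0)$ for all $g\in L^*$. In both cases $u$ is a nonzero $L^2$ solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
Let $u$ be a nonzero $L^2$ solution at $\lam$. By Lemma \ref{green}, the eigenvalues of $\A_w$ are simple, and $\lam$ is one of them exactly when $u$ satisfies the boundary condition. Otherwise a unique multiple of $u$ has the normalization required of $\varphi^w_\lam$. Thus
\[
M_\infty(\lam)=\frac{u'(0)}{u(0)},\qquad M_w(\lam)=\frac{u(0)}{wu(0)-u'(0)}\quad(w\in\R),
\]
which proves the last two assertions.

Let $(f_j)$ be an orthonormal eigenbasis of $\A_w$. Put $\alpha_j=f_j(0)$ if $w\in\R$, and $\alpha_j=f_j'(0)$ if $w=\infty$. Then $\alpha_j\ne0$, as otherwise $f_j(0)=f_j'(0)=0$. In both cases (\ref{wronskian}) gives
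\[
(\varphi^w_\lam,f_j)=\frac{\alpha_j}{\lam^w_j-\lam},\qquad M_w(\lam)-M_w(\zeta)=(\lam-\zeta)(\varphi^w_\lam,\varphi^w_\zeta).
\]
Parseval's identity now yields $\sum_j\alpha_j^2(\lam_j^w-\lam)^{-2}=\|\varphi^w_\lam\|^2<\infty$, as well as (\ref{secular}) with $\gamma_j=\alpha_j^2$. So $M_w$ extends to a secular function, and $M_w'(\lam)=\|\varphi^w_\lam\|^2$.
\end{proof}

\subsection{Absence of Double Roots}

\begin{proof}[Proof of Proposition \ref{simple}]
For $\lam\notin\{\lam_j^w\}$ write $\varphi=\varphi^w_\lam$ and $R=(\A_w-\lam)^{-1}$. The function $\varphi$ has isolated zeros and $R\varphi\ne0$, so $\varphi\,R\varphi$ is a nonzero element of $L^1$. Hence
\begin{equation}\label{transverse}
\int_0^q\varphi\,R\varphi\ne0
\end{equation}
for some rational $q>0$. Let $D_q$ be the set of admissible paths for which some double root $\lam$ satisfies (\ref{transverse}). It is measurable, since a double root must be the unique minimizer of $M_w'$ on its gap. It suffices to show that $\P(W\in D_q)=0$ for each $q$.

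Fix $q$ and an admissible path $W$, and let $\mathbf 1_q$ be the indicator of $[0,q]$. The path
\[
W^t_x=W_x+\tfrac12\sqrt\beta\,t\min(x,q)
\]
is admissible for all $t\in\R$, and its operator is $\A_w+t\mathbf 1_q$. Let $\varphi_{t,\zeta}$ be its Weyl solution at $\zeta$, and put $\Phi(t,\zeta)=\|\varphi_{t,\zeta}\|^2$. For $(t,\zeta)$ near $(0,\lam)$, subtracting the two instances of (\ref{parts}) gives
\[
\varphi_{t,\zeta}-\varphi=-R\,(t\mathbf 1_q+\lam-\zeta)\varphi_{t,\zeta}.
\]
By the Neumann series, $\Phi$ is real analytic near $(0,\lam)$, and
\[
\partial_t\Phi(0,\lam)=-2\big(R(\mathbf 1_q\varphi),\varphi\big)=-2\int_0^q\varphi\,R\varphi.
\]
The same reasoning applies with any $W^t$ in place of $W$.

Suppose that $W^t\in D_q$. Then at some point $(t,\lam)$ we have
\[
(\Phi,\partial_\lam\Phi)=(h^{-2},0),\qquad\partial_t\Phi\ne0.
\]
Also $\partial_\lam^2\Phi>0$, as this is the third derivative of a secular function. The Jacobian of the map $(\Phi,\partial_\lam\Phi)$ at this point is therefore $\partial_t\Phi\,\partial^2_\lam\Phi\neq0$. By the inverse function theorem such points are isolated in the plane. So $W^t\in D_q$ for at most countably many $t$.

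By Fubini's theorem, $\P(W^t\in D_q)=0$ for almost every $t$. By the Cameron-Martin theorem, the laws of $W^t$ and $W$ are equivalent. Hence $\P(W\in D_q)=0$.
\end{proof}

\end{document}
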